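\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\jac}{\mathfrak{j}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
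\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Artin invariant of polarized K3 surfaces]{A formula for the Artin invariant of polarized K3 surfaces with rational double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the non-splitting index of the section ring of a K3 surface with rational double points, for every polarization and in every characteristic. The answer is given by Ogus's variant of the Artin invariant and an explicit contribution of the singularities. This yields formulas for the Artin invariant in terms of defining equations.
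\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Let $Y$ be a supersingular K3 surface over $k$, that is, one whose formal Brauer group has infinite height. Its N\'eron--Severi lattice $N$ has rank $22$ and discriminant $-p^{2\sigma(Y)}$, where $1\le\sigma(Y)\le 10$ is the Artin invariant. Write $N_0\subset N/pN$ for the radical of the intersection form. For a primitive polarization $L$, Ogus's invariant $\tau(Y,L)$ equals $\sigma(Y)-1$ if $L\in N_0$, and $\sigma(Y)$ otherwise (\cite{Ogu01}; see \cite[Remark~4.7]{TY} for this description).

Yobuko \cite{Yob} identified the height of a K3 surface with its quasi-$F$-split height, and \cite{KTY} turned this into a formula for hypersurfaces. Takamatsu and Yoshikawa \cite{TY} recently found a counterpart for the Artin invariant. For an element $f$ of a polynomial ring $S$, their \emph{non-splitting index} $\ns(f)$ is the least $n$ for which the pair $(S,(1-2/p^n)\divi f)$ fails to be $n$-quasi-$F$-split. Their main theorem states that
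\begin{equation}\label{eq:TY}
\tau(Y,\cO(1))=\min\{\ns(f),10\}
\end{equation}
if $Y=(f=0)$ is a smooth supersingular quartic in $\PP^3$ or sextic in $\PP(1,1,1,3)$. They also exhibit a quartic with rational double points for which the expected analogue fails \cite[Remark~4.16]{TY}.

We remove the restrictions on the polarization and on the singularities, as well as the truncation at $10$. An \emph{RDP K3 surface} is a projective surface $X$ with at most rational double points whose minimal resolution $\pi\colon Y\to X$ is a K3 surface. For an ample line bundle $L$ on $X$, we define the non-splitting index of the section ring $R(X,L)$ in Definition~\ref{def:ns}; it is $\ns(f)$ when $R(X,L)=S/(f)$. Put $\tau(X,L)=\sigma(Y)-1$ if $\pi^*L$ is a nonzero element of $N_0$, and $\tau(X,L)=\sigma(Y)$ otherwise.

The singularities enter through their Coxeter numbers $h$, which are $n+1$, $2n-2$, $12$, $18$, $30$ for $A_n$, $D_n$, $E_6$, $E_7$, $E_8$. For a Dynkin type $\Phi$, set
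\[
\ell_p(\Phi):=\lceil\log_p h(\Phi)\rceil,
\]
with the following exceptions:
\begin{equation}\label{eq:exceptions}
\begin{gathered}
\ell_2(D_n):=\lceil\log_2n\rceil,\qquad \ell_2(E_7)=\ell_2(E_8):=4,\\
\ell_3(E_6):=2,\qquad \ell_3(E_8):=3,\qquad \ell_5(E_8):=2.
\end{gathered}
\end{equation}
Let $\ell(X)$ be the largest value of $\ell_p$ at a singular point of $X$, and let $\ell(X)=0$ if $X$ is smooth.

\begin{theoremA}[Theorem~\ref{thm:main}]\label{A}
Let $X$ be an RDP K3 surface whose minimal resolution is supersingular, and let $L$ be any ample line bundle on $X$. Then
\[
\ns(R(X,L))=\max\{1,\ \tau(X,L)+\ell(X)\}.
\]
\end{theoremA}

For smooth quartics and sextics this gives $\ns(f)=\tau(X,\cO(1))$, so the case $\ns(f)>10$ allowed by \eqref{eq:TY} does not occur. Applied to a Veronese subring, it gives the Artin invariant itself, for every $(X,L)$ as above:
\[
\sigma(Y)=\ns(R(X,L^{\otimes p}))-\ell(X).
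\]
The index can be computed by linear algebra from any presentation of the ring (Theorem~\ref{thm:rows}).

On a weighted hypersurface, $\cO(1)$ is usually not invertible. We therefore prove the formula for Weil divisors, with explicit invariants $\ell(X,L)$ and $\tau(X,L)$ given in Definitions~\ref{def:ell} and~\ref{def:tau}.

\begin{theoremA}[Theorem~\ref{thm:main}]\label{B}
Theorem~\ref{A} holds, with $\ell(X,L)$ in place of $\ell(X)$, for every ample Weil divisor $L$ such that $R(X,L)$ is Cohen--Macaulay.
\end{theoremA}

This covers all well-formed weighted complete intersections that are RDP K3 surfaces, and in particular the $95$ families of weighted K3 hypersurfaces \cite{IF}, even when $p$ divides the weights. For example, it computes the Artin invariant of a supersingular elliptic or quasi-elliptic K3 surface with a section from its Weierstrass equation (Corollary~\ref{cor:cases}).

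For a quartic in characteristic two, $\ns(f)$ determines $\sigma$ only up to an error of one. In the smooth case the error can be removed without passing to a Veronese subring. Let $T$ be the semilinear operator $g\mapsto u(F_*(\Delta(f)f^{p-2}g))$ on quartic forms used in \cite{TY}; the notation is recalled in Section~\ref{sec:formula}.

\begin{theoremA}[Theorem~\ref{thm:columns}]\label{C}
Let $X=(f=0)\subset\PP^3$ be a smooth supersingular quartic, in any characteristic. Then $\sigma(X)-1$ is the dimension of the span of $Tf,T^2f,T^3f,\dots$ in $S/(f,\partial_0f,\dots,\partial_3f)$.
\end{theoremA}

A short lattice argument also confirms the expectation in \cite[Example~6.1]{TY} that a quartic with $\sigma=10$ in characteristic two has $\tau=9$ (Corollary~\ref{cor:ten}).

The proof of \eqref{eq:TY} rests on the singularities of the height strata in moduli. Our argument takes place on a single surface. We show that $\ns(R)-1$ is the rank of a map from $H^1(X,B_\infty\Omega^1)$ to the cohomology of the K\"ahler differentials of the cone. With the differentials of $Y$ in their place, the rank is $\sigma(Y)-1$. The singularities raise the rank, because a local primitive of the $2$-form is regular on $Y$ but is not a K\"ahler differential on $X$. It becomes one after exactly $\ell_p(\Phi)$ applications of the inverse Cartier operator.

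Section~\ref{sec:ns} contains the cohomological description of the index, and Section~\ref{sec:local} the computation at rational double points. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:main}, and Theorem~\ref{C} in Section~\ref{sec:formula}. Section~\ref{sec:examples} gives examples.

\begin{remark}
The relation between the groups $H^1(B_n\Omega^1)$, Chern classes and the Artin invariant of a smooth K3 surface is due to van der Geer--Katsura \cite[Section~11]{GK}, and is closely related to work of Ogus \cite{Ogu79,Ogu01}. Proposition~\ref{prop:smooth} is a form of their results. The definition of the index for hypersurfaces and its matrix formula come from \cite{TY}. A theorem of Matsumoto \cite{Mat} lets us restrict to quasi-homogeneous singularities. Earlier formulas for the Artin invariant of singular models concern special classes, such as weighted Delsarte surfaces \cite{Got} and inseparable double planes in characteristic two \cite{Shi}.
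\end{remark}

\section{Non-splitting index of a section ring}\label{sec:ns}

\subsection{Definition of the index}

\begin{notation}\label{not:main}
Let $X$ be an RDP K3 surface with minimal resolution $\pi\colon Y\to X$ and function field $K$. Let $L$ be an ample Weil divisor, and put
\[
R=R(X,L):=\bigoplus_{i\ge0}H^0(X,\cO_X(iL))\,t^i\subset K[t].
\]
We assume that $R$ is Cohen--Macaulay, that is, $H^1(X,\cO_X(iL))=0$ for all $i\in\Z$. This is automatic if $L$ is Cartier, by the vanishing theorem for nef and big line bundles on $Y$ \cite[Chapter~2, Proposition~3.1]{Huy}. By \cite{Wat}, the ring $R$ is Gorenstein, and the socle of $H^3_\m(R)$ is its degree zero part $H^2(X,\cO_X)$. Here $\m$ is the irrelevant ideal.

Fix a graded presentation $R=S/I$, where $S$ is a polynomial ring in variables $x_i$ of positive degree. The sheaf on $X$ associated with a graded $R$-module is formed from the degree zero parts of its localizations; gradings by $\Z[1/p]$ are allowed.

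For a closed point $P\in X$, let $m_P$ be the Cartier index of $L$ at $P$, and let $g_P\in K^\times$ be a local equation of $m_PL$. Put
\[
R_P:=\bigoplus_{i\in\Z}\cO_X(iL)_P\,t^i,\qquad s_P:=t^{m_P}/g_P.
\]
The homogeneous units of $R_P$ are the products of a power of $s_P$ and a unit of $\cO_{X,P}$. We call $P$ \emph{wild} if $p\mid m_P$.
\end{notation}

Consider the set of Witt vectors
\[
J_n:=\{(a_0,\dots,a_{n-1})\in W_nS\mid a_0,\dots,a_{n-2}\in I,\ a_{n-1}\in I^2\}.
\]
It is an ideal, since addition on $W_n(I)$ is componentwise modulo $I^2$, and multiplication by the image of $V$ sends $W_n(I)$ into $W_n(I^2)$. As $FW_n(I)\subset J_n$ and $FV=p$, the module
\[
Q_n:=F_*\bigl(W_nS/(J_n+pW_nS)\bigr)
\]
is a finite graded $R$-module.

\begin{definition}\label{def:ns}
The \emph{non-splitting index} $\ns(R)$ is the least $n\ge1$ such that the $R$-linear map $R\to Q_n$, $1\mapsto1$, does not split. If there is no such $n$, we set $\ns(R)=\infty$.
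\end{definition}

\begin{remark}
If $I=(f)$, then $\ns(R)=\ns(f)$. Indeed, by the proof of \cite[Theorem~3.3]{TY}, the pair $(S,(1-2/p^n)\divi f)$ is $n$-quasi-$F$-split if and only if there is an $S$-linear map $\psi\colon F_*(W_nS/p)\to S$ with $\psi(1)=1$ and $\psi(J_n)\subset(f)$. Such a map induces a splitting $Q_n\to R$. Conversely, every splitting lifts to such a map, because $F_*(W_nS/p)$ is projective over $S$. Since everything is graded, these conditions can be tested at $\m$.
\end{remark}

\subsection{Differential forms and the inverse Cartier operator}

We write $\Omega$ for $\Omega^1$ and $C$ for the Cartier operator. Serre's map
\[
d_n(a_0,\dots,a_{n-1})=\sum_i a_i^{p^{n-1-i}-1}da_i
\]
identifies $W_n\cO_Y/FW_n\cO_Y$ with $B_n\Omega_Y$. Under this identification $V$ becomes the inclusion and restriction becomes $C$ (\cite{Ser}, \cite[I.3.11]{Ill}). Since $R\pi_*W_n\cO_Y=W_n\cO_X$, we have
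\[
\cB_n:=W_n\cO_X/FW_n\cO_X=\pi_*B_n\Omega_Y,\qquad H^0(X,\cB_n)=0,
\]
and
\[
H_n:=H^1(X,\cB_n)=H^1(Y,B_n\Omega_Y)=\Ker\bigl(F\mid H^2(Y,W_n\cO_Y)\bigr).
\]
Put $\cB_0=0$, $\cB_\infty=\bigcup\cB_n$ and $H_\infty=\bigcup H_n$. Then $H_n$ is the kernel of $C^n$ on $H_\infty$, and $H_{n-1}$ is the kernel of the restriction map $H_n\to H^2(X,\cO_X)$. An element of $H_n\setminus H_{n-1}$ is said to have \emph{level} $n$. By \cite{GK}, the space $H_\infty$ has finite dimension if $Y$ has finite height, while $\dim H_n=n$ for all $n$ if $Y$ is supersingular.

We use three coherent subsheaves of the constant sheaf $\Omega_K\oplus K\dlog t$:
\begin{itemize}
\item $\Omega':=\pi_*\Omega_Y$;
\item $\cE$, the sheaf associated with $\Omega_R$, modulo torsion;
\item $\cF:=\Omega'\cap\cE$.
\end{itemize}
The stalk $\cE_P$ is spanned by the forms $a\,db=ab\dlog b$, where $a,b\in R_P$ are homogeneous of opposite degrees. All three sheaves contain $\Omega_X$, and hence $\cB_\infty$. Let $\epsilon\colon\cE\to\cO_X$ be the coefficient of $\dlog t$.

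Write $Y_P=Y\times_X\Spec\cO_{X,P}$. A divisor on $Y_P$ of degree zero on every exceptional curve is principal \cite[Theorem~12.1]{Lip}. Hence, for $g\in K^\times$,
\begin{equation}\label{eq:lipman}
\divi_{Y_P}(g)\equiv0\pmod p\quad\Longrightarrow\quad g\in\cO_{X,P}^\times\cdot(K^\times)^p.
\end{equation}

\begin{lemma}\label{lem:E}
If $P$ is not wild, then $\epsilon_P$ is surjective with kernel $\cF_P$. If $P$ is wild, then $\epsilon_P$ is not surjective, and its kernel is $\cF_P\oplus k\dlog g_P$.
\end{lemma}

\begin{proof}
We have $\epsilon(a\,db)=\deg(b)\,ab$, and $m_P\mid\deg b$ whenever $ab$ is a unit. As $\epsilon(\dlog s_P)=m_P$, the assertions on surjectivity follow. Where $L$ is Cartier, we have $\cE=\Omega_X\oplus\cO_X\dlog s_P$.

Let $\theta=\sum c_i\dlog b_i\in\Ker\epsilon_P$, where $c_i=a_ib_i$ and $b_i=\phi_it^{n_i}$ with $\phi_i\in K^\times$. Then $\theta=\sum c_i\dlog\phi_i$ is regular on $Y_P$ away from the exceptional curves. Along an exceptional curve $E$ it has at most a logarithmic pole, with residue $\sum c_i(P)\ord_E\phi_i$. If $c_i(P)\ne0$, then $b_i$ is $s_P^{j_i}$ times a unit of $\cO_{X,P}$. Put $e=\sum c_i(P)j_i\in k$, summing over these $i$. The residue is then $-e\ord_Eg_P$, and $\epsilon(\theta)=0$ gives $m_Pe=0$.

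If $P$ is not wild, then $e=0$ and $\theta\in\cF_P$. If $P$ is wild, then $\dlog g_P=-\dlog s_P\in\cE_P$ and $\theta+e\dlog g_P\in\cF_P$. Finally, $\dlog g_P\notin\Omega'_P$ in this case, by \eqref{eq:lipman} and the minimality of $m_P$.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $\cG$ be one of $\Omega'$, $\cE$, $\cF$. For every germ $\theta$ of $\cG$, there is a closed germ $\wt\theta$ of $\cG$ with $C\wt\theta=\theta$, unique modulo $\cB_1$. Thus $\theta\mapsto\wt\theta$ defines $p$-linear maps
\[
\gamma\colon\cG/\cB_n\to\cG/\cB_{n+1}\qquad(0\le n\le\infty),
\]
compatible with the inclusions of $\cF$ into $\Omega'$ and $\cE$.
\end{lemma}

\begin{proof}
For $\cE$, existence follows from $C(a^pb^{p-1}db)=a\,db$. For $\Omega'$, it follows from the vanishing of $R^1\pi_*B_1\Omega_Y$, which is a quotient of $R^1\pi_*\cO_Y$.

Suppose that $\alpha\in(\Omega'+\cE)_P$ is closed and $C\alpha=0$. Then $\alpha$ has no $\dlog t$ component, so it has at most logarithmic poles at the generic points of curves on $Y_P$. Its residues vanish because $C\alpha=0$. Hence $\alpha\in(\pi_*B_1\Omega_Y)_P=\cB_{1,P}$. This proves uniqueness. It also shows that, for $\theta\in\cF_P$, the lifts in $\Omega'$ and in $\cE$ agree modulo $\cB_1$, and so lie in $\cF$.
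\end{proof}

For $\cG$ as above, put $\Gamma(\cG):=H^0(X,\cG/\cB_\infty)$. There is an exact sequence
\begin{equation}\label{eq:Gamma}
0\to H^0(X,\cG)\to\Gamma(\cG)\xrightarrow{\ \partial\ }H_\infty\to H^1(X,\cG).
\end{equation}
Define
\[
\nu(\cG):=\inf\{n\ge1\mid H_n\to H^1(X,\cG)\text{ is not injective}\}.
\]

\begin{lemma}\label{lem:nu}
If $\partial\theta$ has level $n\ge1$, then $\partial\gamma\theta$ has level $n+1$. The number $\nu(\cG)$ is finite if and only if $Y$ is supersingular, and in that case
\[
\nu(\cG)=1+\dim\im\bigl(H_\infty\to H^1(X,\cG)\bigr).
\]
\end{lemma}

\begin{proof}
The first claim follows from $C\partial\gamma=\partial$. It shows that the levels occurring in $\partial\Gamma(\cG)$ are exactly the integers $n\ge\nu(\cG)$. The other claims follow, since $\dim H_n/H_{n-1}\le1$ and $H^1(X,\cG)$ has finite dimension.
\end{proof}

\subsection{Cohomological description of the index}

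\begin{theorem}\label{thm:coh}
We have $\ns(R)=\nu(\cE)$. In particular, $\ns(R)$ is independent of the presentation, and is finite if and only if $Y$ is supersingular.
\end{theorem}

\begin{proof}
Let $\wt B_n=F_*(W_nS/(J_n+FW_nS))$, with associated sheaf $\wt\cB_n$. The sequence $0\to R\to Q_n\to\wt B_n\to0$ maps to the exact sequence
\[
0\to R\to F_*(W_nR/p)\to F_*(W_nR/FW_nR)\to0,
\]
so it is exact too. The connecting map $H_n\to H^2(X,\cO_X)$ of the second sequence is the restriction map, whose kernel is $H_{n-1}$. By local duality, $R\to Q_n$ splits if and only if the socle $H^2(X,\cO_X)$ has nonzero image in $H^3_\m(Q_n)$. Therefore it fails to split if and only if
\begin{equation}\label{eq:nonsplit}
\im\bigl(H^1(X,\wt\cB_n)\to H_n\bigr)\not\subset H_{n-1}.
\end{equation}

Let $\cN$ and $\cA$ be the sheaves associated with $I/I^2$ and $\Omega_S\otimes_SR$. Since $d_n(J_n)\subset I\Omega_S$, we have a commutative diagram of abelian sheaves
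\begin{equation}\label{eq:diagram}
\begin{CD}
0@>>>\cN@>{V^{n-1}}>>\wt\cB_n@>>>\cB_n@>>>0\\
@. @| @VV{d_n}V @VVV @.\\
0@>>>\cN@>{d}>>\cA@>>>\cE@>>>0.
\end{CD}
\end{equation}
The top row is exact: as $R$ is reduced, $W_n(I)\cap FW_nS=FW_n(I)\subset J_n$. In the bottom row $\cA\to\cE$ is surjective, and the row is exact over the smooth locus of $X$. So $\cN\to\Ker(\cA\to\cE)$ is an isomorphism outside a finite set, and induces an isomorphism on $H^2$. Moreover $H^1(X,\cA)=0$, because $R$ is Cohen--Macaulay. Hence
\begin{equation}\label{eq:H1E}
H^1(X,\cE)=\Ker\bigl(H^2(X,\cN)\to H^2(X,\cA)\bigr).
\end{equation}
The image in \eqref{eq:nonsplit} is the kernel of $H_n\to H^2(X,\cN)$, and so it is the kernel of $H_n\to H^1(X,\cE)$. The least $n$ for which this kernel is not contained in $H_{n-1}$ is $\nu(\cE)$.
\end{proof}

\section{Contribution of rational double points}\label{sec:local}

From now until the end of Section~\ref{sec:formula}, we assume that $Y$ is supersingular. In this section we study $\gamma$ on the finite length module
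\[
M(P):=\Omega'_P/\cF_P,
\]
which vanishes if $P$ is a smooth point.

The class group of a complete rational double point is the discriminant group of its root lattice \cite{Lip}. For $D_n$ with $n\ge5$, the \emph{vector class} is the nonzero class fixed by the symmetry of the diagram, and the other nonzero classes are \emph{spinor classes}. For $D_4$ the two cases give the same values below.

\begin{definition}\label{def:ell}
Let $P$ be a singular point of type $\Phi$. If $m_P=1$, put $\ell(P,L):=\ell_p(\Phi)$. If $m_P>1$, define $\ell(P,L)$ by the following table, where $\ell_p(A_0):=0$ and $D_3:=A_3$.
\[
\begin{array}{l|c|c}
\text{type of $P$ and class of $L$}&p\nmid m_P&p\mid m_P\\ \hline
A_{n-1}&\ell_p(A_{n/m_P-1})&0\\
D_n,\text{ vector}&\ell_p(A_{2n-5})&\lceil\log_2(n-2)\rceil\\
D_n,\text{ spinor, $n$ even}&\ell_p(D_{n/2+1})&1\\
D_n,\text{ spinor, $n$ odd}&\ell_p(A_{n-3})&1\\
E_6&\ell_p(D_4)&1\\
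E_7&\ell_p(E_6)&2
\end{array}
\]
The types in the middle column are those of the index one covers. Let $\ell(X,L)$ be the maximum of the numbers $\ell(P,L)$, or $0$ if $X$ is smooth.
\end{definition}

\begin{theorem}\label{thm:local}
Let $P$ be a singular point and $\ell=\ell(P,L)$. Then $\gamma^\ell M(P)=0$. If $\ell\ge1$ and $\eta\in\Omega'_P$ is a form such that $d\eta$ generates $\omega_{X,P}$, then $\gamma^{\ell-1}\eta\ne0$ in $M(P)$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Graded models}

Matsumoto \cite[Theorem~1.2]{Mat} proved that an RDP K3 surface has finite height if one of its singular points has positive coindex in Artin's classification \cite{Art77}. So the completion of $\cO_{X,P}$ is that of a graded ring $O=A/(G)$, where $A=k[x,y,z]$ and $G$ is as follows.
\[
\begin{array}{l|l|l}
\text{type}&G&\text{weights of }x,y,z\\ \hline
A_{n-1}&xy-z^n&1,\ n-1,\ 1\\
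D_{2r}&z^2+x^2y+xy^r&2r-2,\ 2,\ 2r-1\\
D_{2r+1}&z^2+x^2y+zy^r&2r-1,\ 2,\ 2r\\
E_6&z^2+x^3+y^2z&4,\ 3,\ 6\\
E_7&z^2+x^3+xy^3&6,\ 4,\ 9\\
E_8&z^2+x^3+y^5&10,\ 6,\ 15
\end{array}
\]
The weight of $G$ is the Coxeter number $h$, and the weights of the variables add up to $h+1$. Thus the residue $\omega$ of $dx\wedge dy\wedge dz/G$ has weight $1$.

The modules $\Omega'$, $\cE$, $\cF$ and the operators $d$, $\gamma$ are compatible with completion. As $M(P)$ has finite length, we may therefore work over $O$, and we keep the same notation there. Let $\n$ be the irrelevant ideal and $\jac=(G_x,G_y,G_z)\subset O$ the Jacobian ideal, and put
\[
M:=\Omega'/\Omega_O.
\]
This module is graded, and $\gamma M_i\subset M_{pi}$. The module $M(P)$ is a quotient of $M$, and equals $M$ if $m_P=1$.

\begin{lemma}\label{lem:weights}
The module $\Omega'$ has only positive weights, and $\dim M_i\le\dim(O/\jac)_{h-1-i}$. In particular, $M_i=0$ unless $1\le i<h$.
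\end{lemma}

\begin{proof}
Take a resolution on which the valuation defined by the grading corresponds to a curve $E\simeq\PP^1$. The fraction field of $O$ is $k(E)(\varpi)$, where $\varpi$ has weight $1$ and is a uniformizer along $E$. A form of weight $i$ can be written as $\varpi^i(\alpha+a\dlog\varpi)$, with $\alpha\in\Omega_{k(E)}$ and $a\in k(E)$. If it is regular and nonzero, then $i\ge0$. If $i=0$, regularity forces $a=0$, and $\alpha$ is a regular form on $E$, hence zero. This proves the first claim.

By the conormal sequence, $M\subset H^1_\n(\Omega_O)$ embeds in the annihilator of $\jac$ in $H^2_\n(O)(-h)$. The second claim follows, since $H^2_\n(O)_{i-h}$ is dual to $O_{h-1-i}$.
\end{proof}

Let $\eta$ be as in Theorem~\ref{thm:local}, and let $\eta_1$ be its component of weight $1$. Then $d\eta_1$ is a nonzero multiple of $\omega$. As $\Omega^2_A$ vanishes in weight $1$, the class of $\eta_1$ in $M_1$ is nonzero. Note that $\gamma^j\eta_1$ is the component of $\gamma^j\eta$ of weight $p^j$.

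\subsection{The case of index one}

Assume $m_P=1$. To prove $\gamma^\ell M=0$, we show that $M_i=0$ for every positive multiple $i$ of $p^\ell$. This is clear if $p^\ell\ge h$. In the cases \eqref{eq:exceptions}, it suffices to see that $A$ has no monomial of weight $h-1-i$. For $D_n$ this number is odd and at most $n-3$, while the only variable of odd weight has weight at least $n-2$. For
\[
(\Phi,p)=(E_7,2),\ (E_8,2),\ (E_6,3),\ (E_8,3),\ (E_8,5),
\]
its only nonnegative value is $1$, $13$, $2$, $2$, $4$ respectively, and no monomial has that weight.

For the nonvanishing, let $w_0$ be the least weight of a nonzero form $\beta\in\Omega_A^2$ with $\beta\wedge dG=0$. We claim that
\begin{equation}\label{eq:injective}
\gamma\colon M_i\to M_{pi}\text{ is injective if }pi<\min\{h,w_0\}.
\end{equation}
Suppose that $\theta\in\Omega'_i$ and that $\wt\theta$ is the image of a form $\zeta\in\Omega_A$ of weight $pi$. Since $\wt\theta$ is closed, $d\zeta\wedge dG\in G\,\Omega^3_A$. This form has weight $pi+h<2h+1$, so it is zero. Hence $d\zeta=0$, by the definition of $w_0$. Then $\theta$ is the image of $C\zeta\in\Omega_A$, which proves \eqref{eq:injective}.

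It remains to check that $p^{\ell-1}<w_0$; the inequality $p^{\ell-1}<h$ is clear. The forms $\beta$ correspond to relations among $G_x,G_y,G_z$, and the Koszul relations give forms of weight greater than $h$.
\begin{itemize}
\item If $p\nmid h$, then the partial derivatives form a regular sequence, by Euler's identity. So $w_0>h$.
\item If $p\mid h$ is odd and the type is $D_n$, a graded change of variables gives $G=z^2+x^2y+y^{n-1}$. The only further generating relation is $xG_x=2yG_y$, and $w_0=h+1$.
\item In all other cases one partial derivative vanishes identically, and the other two form a regular sequence. Then $w_0$ is $h+1$ minus the weight of the corresponding variable.
\end{itemize}
In the last case we obtain $w_0=h$ for type $A$, and $w_0\in\{n,n+1\}$ for $D_n$ with $p=2$. For $E_6,E_7,E_8$ we obtain $10,10,16$ if $p=2$, and $9,15,21$ if $p=3$. For $E_8$ with $p=5$ we obtain $25$. Each value exceeds $p^{\ell-1}$. Hence $\gamma^{\ell-1}\eta_1\ne0$.

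\subsection{The case of index prime to \texorpdfstring{$p$}{p}}

Assume that $m=m_P$ is prime to $p$. The index one cover $O':=R_P/(s_P-1)$ is a $\mu_m$-cover which is \'etale outside $P$. Its closed point $P'$ is smooth or a rational double point, of the type shown in Definition~\ref{def:ell} (cf.\ \cite{Art77}). That type is taut, except for $E_6$ with $p=2$ and $E_7$ with $p=3$. In these cases the covers are $y^2=b^3-a^3$ with $a^3=z$, and $b^2+a^4+y^3=0$ with $a^2=x$. Both have coindex zero. So the case of index one applies to $P'$.

After adjoining an $m$-th root of $s_P$, the ring $R_P$ becomes a Laurent polynomial ring over $O'$. It follows that $\cF_P=\Ker\epsilon_P=(\Omega_{O'})^{\mu_m}$. Forms in $\Omega'_P$ pull back to regular forms on a resolution of $O'$. Hence pullback gives a $\gamma$-equivariant injection
\[
M(P)\hookrightarrow\Omega'_{P'}/\Omega_{O'}.
\]
The pullback of $d\eta$ generates the canonical module of $O'$. Both assertions now follow from those for $P'$.

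\subsection{The wild case}

Assume $p\mid m_P$. The module $M(P)$ depends only on the local class of $L$ up to sign. In each case below we choose a homogeneous representative, and give $t$ weight $0$. We use three observations.
\begin{enumerate}
\item[(a)] The weight $i$ part of $\cE$ is spanned by forms $c\dlog b$ with $c=ab\in O_i$. In particular, it vanishes if $O_i=0$.
\item[(b)] By Lemma~\ref{lem:E}, an element of $\Ker\epsilon$ of positive weight lies in $\cF$. In particular, $\n\dlog g_P\subset\cF$.
\item[(c)] If $\theta\wedge da\notin\jac\omega$ for some $a\in O$, then $\theta\notin\Omega_O$.
\end{enumerate}
For types $D$ and $E$ we have $O_1=0$, so (a) shows that $\eta_1\ne0$ in $M(P)$.

\smallskip\noindent
\emph{Type $A_{n-1}$.} Here $p\mid n$ and $\jac=(x,y)$. We may take $g_P=x^j$ with $j$ prime to $m_P$, so $z^i\dlog x\in\cF$ for $i\ge1$. We have $z^i\dlog x\wedge dz=-z^i\omega$. By (c) and Lemma~\ref{lem:weights}, the form $z^i\dlog x$ spans $M_i$ for $1\le i<n$. Thus $M(P)=0$.

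\smallskip\noindent
\emph{Type $E_6$, $p=3$.} Take $L=(x=z=0)$ and $g_P=z$. Lemma~\ref{lem:weights} gives $M_6=M_9=0$ and $\dim M_3\le1$. The form $y\dlog z\in\cF$ spans $M_3$, since its product with $dx$ is $2y^2\omega$ and $y^2\notin\jac=(yz,2z+y^2)$. Thus $\gamma M(P)=0$.

\smallskip\noindent
\emph{Type $E_7$, $p=2$.} Take $L=(x=z=0)$ and $g_P=x$. We have $M_{12}=M_{16}=0$, and $M_4$, $M_8$ have dimension at most one. For $i=1,2$, the form $y^i\dlog x\in\cF$ spans $M_{4i}$, since its product with $dz$ is $y^{i+2}\omega$ and $y^{i+2}\notin\jac=(x^2+y^3,xy^2)$. Thus $\gamma^2M(P)=0$. On the other hand $O_2=0$, so $\gamma\eta_1\ne0$ in $M(P)$ by (a) and \eqref{eq:injective}.

\smallskip\noindent
\emph{Type $D_n$, $p=2$.} Put $(v,w)=(x,z)$ if $n=2r$, and $(v,w)=(z,x)$ if $n=2r+1$. The weight $e$ of $v$ is the even number in $\{n-2,n-1\}$, and $w$ has weight $h-1-e$. The only monomials of odd weight less than $h-1$ are the $wy^j$. So for even $i>0$ we have $\dim M_i\le1$, and $M_i=0$ if $i>e$. Moreover,
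\[
\jac=(y^r,\ x^2+rvy^{r-1}),\qquad vy^j\notin\jac\quad(0\le j<r).
\]
The vector class is represented by $L_0=(y=z=0)$, and $\divi y=2L_0$. Up to sign and automorphisms, a spinor class is represented by $L_1=(x=z=0)$.

Suppose that $L=L_1$. Then $y\dlog v\in\cF$. For even $n$ this holds because $g_P=x$. For odd $n$ we have $\divi z=2L_1+L_0$, and $y\dlog z=a\,db$ with $a=yt^2/z$ and $b=zt^{-2}$. For $i\ge1$, modulo $\jac\omega$,
\[
y^i\dlog v\wedge dw\equiv
\begin{cases}vy^i\omega&\text{if $n$ is even},\\ vy^{i-1}\omega&\text{if $n$ is odd}.\end{cases}
\]
So $y^i\dlog v$ spans $M_{2i}$ for $1\le i\le e/2$. Thus $\gamma M(P)=0$.

Suppose that $L=L_0$. Then $g_P=y$ and $\ell=\lceil\log_2e\rceil$. The form $v\dlog y\in\cF$ spans $M_e$, since its product with $dw$ is $vy^{r-1}\omega$. Thus $\gamma^\ell M(P)=0$. Now let $i$ be even with $0<i<e$, so that $O_i=ky^{i/2}$. If $ab=y^{i/2}$ and $b=\phi t^j$ with $\phi$ homogeneous, then $\divi\phi$ is supported on $L_0$. Hence $\phi$ is a constant times a power of $y$. By (a), the weight $i$ part of $\cF$ lies in $ky^{i/2}\dlog y\subset\Omega_O$. So $M(P)_i=M_i$, and \eqref{eq:injective} gives $\gamma^{\ell-1}\eta_1\ne0$ in $M(P)$.

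\smallskip
This completes the proof of Theorem~\ref{thm:local}.\qed

\section{Comparison with the Artin invariant}\label{sec:main}

\subsection{Chern classes on the resolution}

Write $\sigma=\sigma(Y)$. We use the following standard facts.
\begin{itemize}
\item The lattice $N$ has rank $22$ (\cite{MP,KMP}; see also \cite{IIK}). We have $pN^\vee\subset N$, and if $p=2$, then $x^2\in\Z$ for all $x\in N^\vee$ \cite{Art74,RS}. In particular, $N_0=pN^\vee/pN$ has dimension $2\sigma$, and a divisor whose class lies in $N_0$ has self-intersection divisible by $2p$.
\item We have $H^0(Y,\Omega_Y)=0$, and the Hodge--de Rham spectral sequence degenerates. The lattice $H^2_{\mathrm{cris}}(Y/W)$ is unimodular with reduction $H^2_\dR(Y)$, and $N/pN\to H^2_\dR(Y)$ is injective (\cite{RS}, \cite[Section~1]{Ogu79}).
\end{itemize}
Put $N_k=N\otimes k$ and $N_{0,k}=N_0\otimes k$, and let $\varphi=1\otimes F$ act on them. Let $c\colon N_k\to H^1(Y,\Omega_Y)$ be the Chern class map.

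\begin{proposition}[cf.~\cite{GK,Ogu79}]\label{prop:smooth}
The smallest $\varphi$-stable subspace of $N_k$ containing $\Ker c$ is $N_{0,k}$. Moreover,
\[
\im\bigl(H_\infty\to H^1(Y,\Omega_Y)\bigr)=c(N_{0,k})=c(N_k)^\perp,
\]
and this space has dimension $\sigma-1$. In particular, $\nu(\Omega')=\sigma$.
\end{proposition}

\begin{proof}
Let $H=H^2_{\mathrm{cris}}(Y/W)$, so that $N_W\subset H=H^\vee\subset N_W^\vee$. The kernel of $c_\dR\colon N_k\to H^2_\dR(Y)$ is $\kappa=pH/pN_W\subset N_{0,k}$. It is its own orthogonal complement for the nondegenerate form $p^{-1}(\ ,\ )$ on $N_{0,k}$, and so has dimension $\sigma$. By counting dimensions, $c_\dR(N_{0,k})=c_\dR(N_k)^\perp$. This space contains $\mathrm{Fil}^2$, because $c_\dR(N_k)\subset\mathrm{Fil}^1$. Passing to $\mathrm{Fil}^1/\mathrm{Fil}^2$, we see that $c(N_{0,k})=c(N_k)^\perp$ has dimension $\sigma-1$, and that $\kappa\subset\Ker c\subset N_{0,k}$.

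A $\varphi$-stable subspace of $N_{0,k}$ has the form $N'\otimes k$ with $N'\subset N_0$. If it contains $\kappa$, then $N'^\perp\subset\kappa\cap N_0=0$. This proves the first assertion.

Chern classes are represented by logarithmic cocycles, which are fixed by $C$. If $v\in\Ker c$, the class defined by $\varphi^nv$ in $H^1(Y,Z_n\Omega_Y)$ is therefore killed by $C^n$, and so comes from $H_n$. Hence the image of $H_\infty$ contains $c(N_{0,k})$. Conversely, the trace on $H^2(Y,\Omega^2_Y)$ satisfies $\operatorname{tr}(C\alpha)^p=\operatorname{tr}(\alpha)$. For $\beta\in H_n$ and $D\in N$ this gives
\[
(\beta,c(D))=(C^n\beta,c(D))^{p^n}=0.
\]
So the image is contained in $c(N_k)^\perp$. The last assertion follows from Lemma~\ref{lem:nu}, since $H^1(X,\Omega')\to H^1(Y,\Omega_Y)$ is injective.
\end{proof}

\begin{proposition}\label{prop:F}
We have $\nu(\cF)=\sigma+\ell(X,L)$.
\end{proposition}

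\begin{proof}
Since $H^0(X,\Omega')=0$, the map $\partial$ is injective on $\Gamma(\Omega')$. Choose $\eta\in\Gamma(\Omega')$ such that $\partial\eta$ has level $\sigma$. By Lemma~\ref{lem:nu}, the element $\partial\gamma^j\eta$ has level $\sigma+j$, so $\eta,\gamma\eta,\gamma^2\eta,\dots$ is a basis of $\Gamma(\Omega')$.

Sections of $\cB_\infty$ are closed, so $d\eta$ is a global $2$-form on $Y$. If it were zero, then $\eta=\gamma(C\eta)$ would lie in the span of the $\gamma^j\eta$ with $j\ge1$. Hence $d\eta$ generates $\omega_X$ everywhere.

Put $\ell=\ell(X,L)$. The space $\Gamma(\cF)$ is the kernel of the $\gamma$-equivariant map $\Gamma(\Omega')\to\bigoplus_PM(P)$. By Theorem~\ref{thm:local}, the image $\bar\eta$ of $\eta$ is killed by $\gamma^\ell$ and by no smaller power. So $\bar\eta,\dots,\gamma^{\ell-1}\bar\eta$ are linearly independent, and $\Gamma(\cF)$ is spanned by the $\gamma^j\eta$ with $j\ge\ell$. The least level in $\partial\Gamma(\cF)$ is therefore $\sigma+\ell$.
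\end{proof}

\subsection{Contribution of the polarization}

\begin{definition}\label{def:tau}
We define a subspace $\Lambda\subset N/pN$. If there is no wild point, $\Lambda$ is spanned by $\pi^*(mL)$, where $m$ is the least common multiple of the $m_P$. Otherwise it is spanned by the divisors $\delta_P$ for the wild points $P$, where $\delta_P$ is the part of $\divi_Y(g_P)$ supported on $\pi^{-1}(P)$. We put
\[
\tau(X,L):=\sigma(Y)-\dim_{\F_p}(\Lambda\cap N_0).
\]
\end{definition}

For a Cartier divisor $L$, this is the invariant in the introduction, and $\ell(X,L)=\ell(X)$.

\begin{theorem}\label{thm:main}
In the setting of Notation~\ref{not:main}, with $Y$ supersingular, we have
\[
\ns(R)=\max\{1,\ \tau(X,L)+\ell(X,L)\}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:E}, we have $H^0(X,\cE/\cF)=\wt\Lambda\otimes k$, where $\wt\Lambda$ is the $\F_p$-space of $\gamma$-fixed sections. If there is no wild point, $\wt\Lambda$ is spanned by the section given near each $P$ by $m_P^{-1}\dlog s_P$. Otherwise the proper ideal $\epsilon(\cE)$ has no nonzero global section, and a basis of $\wt\Lambda$ is given by the sections $\dlog g_P$, each supported at one wild point $P$.

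Every $\xi\in\wt\Lambda$ is locally represented by a form $\dlog(gt^i)$, where $gt^i$ is a unit and $i\bmod p$ is fixed. The divisors $\divi_Y(g)$ modulo $p$ record the residues of these forms, so they glue to an element $D_\xi\in\Div(Y)\otimes\F_p$. The map $\xi\mapsto[D_\xi]$ is a surjection $\wt\Lambda\to\Lambda$. The coboundary of $\xi$ in $H^1(X,\cF)$ maps to $\pm c(D_\xi)$ in $H^1(Y,\Omega_Y)$. Let $\wt\Lambda_1\subset\wt\Lambda_0\subset\wt\Lambda$ be the inverse images of $0$ and of $\Lambda\cap N_0$.

\smallskip\noindent
\emph{Step 1. The image of $\Gamma(\cE)$ in $\wt\Lambda\otimes k$ is $\wt\Lambda_0\otimes k$.}
The image is $\gamma$-stable, so it is spanned by its intersection with $\wt\Lambda$. The obstruction to lifting $\xi\in\wt\Lambda$ is a $\gamma$-fixed element of $H^1(X,\cF/\cB_\infty)$. The kernel of
\[
H^1(X,\cF/\cB_\infty)\to H^1(X,\Omega'/\cB_\infty)
\]
is a quotient of $\bigoplus_PM(P)$, on which $\gamma$ is nilpotent. Hence the obstruction vanishes if and only if its image does, that is, if and only if $c(D_\xi)$ comes from $H_\infty$. By Proposition~\ref{prop:smooth}, this means that $c(D_\xi)\in c(N_k)^\perp$, or equivalently $[D_\xi]\in N_0$.

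\smallskip\noindent
\emph{Step 2. The subspace $H^0(X,\cE)\subset\wt\Lambda\otimes k$ contains $\wt\Lambda_1\otimes k$, with equality if $\nu(\cE)\ge2$.}
It is a subspace because $H^0(X,\cF)=0$. Let $\xi\in\wt\Lambda_1$, with local representatives $\dlog(gt^i)$, and write $D_\xi\equiv\divi_Y(g')$ modulo $p$. By \eqref{eq:lipman}, each form $\dlog(g'/g)$ lies in $\Omega_X\subset\cF$. So $\dlog(g't^i)$ is a global section of $\cE$ lifting $\xi$.

If $\nu(\cE)\ge2$, then $H^0(X,\cE)=H^0(X,\cE/\cB_1)$. Hence $\gamma$ acts on $H^0(X,\cE)$, and this space is spanned by its $\gamma$-fixed elements. Such an element $\xi$ is a closed form fixed by $C$, so $\xi=\dlog(gt^i)$ for some $g\in K^\times$. Then $D_\xi=\divi_Y(g)$, and $\xi\in\wt\Lambda_1$.

\smallskip\noindent
\emph{Step 3.} By Lemma~\ref{lem:nu}, the sequence \eqref{eq:Gamma} and Step~1,
\[
\nu(\cF)-\nu(\cE)=\dim\partial\Gamma(\cE)/\partial\Gamma(\cF)=\dim_{\F_p}\wt\Lambda_0-h^0(X,\cE).
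\]
By Step~2, this is at most $\dim(\Lambda\cap N_0)$, with equality if $\nu(\cE)\ge2$. Proposition~\ref{prop:F} now gives $\nu(\cE)\ge\tau(X,L)+\ell(X,L)$, with equality unless $\nu(\cE)=1$. We conclude by Theorem~\ref{thm:coh}.
\end{proof}

\begin{corollary}\label{cor:cases}
Let $X$ be an RDP K3 surface with $Y$ supersingular.
\begin{enumerate}
\item Let $L$ be an ample line bundle. If $2p\nmid L^2$, or if $L$ is a $p$-th power, then $\sigma(Y)=\ns(R(X,L))-\ell(X)$.
\item If $X=(f=0)$ is a quartic, or a sextic in $\PP(1,1,1,3)$ avoiding the vertex, then $\ns(f)=\tau(X,\cO(1))+\ell(X)$. In particular, $\ns(f)=\tau(X,\cO(1))\le10$ if $X$ is smooth.
\item Suppose that $Y$ has an elliptic or quasi-elliptic fibration with a section. Let $f$ be its minimal Weierstrass equation, a form of degree $12$ in variables of weights $1,1,4,6$. Then
\[
\sigma(Y)=\ns(f)-\max\nolimits_\Phi\ell_p(\Phi),
\]
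where $\Phi$ runs over the root types of the reducible fibers, and the maximum is $0$ if there are none.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $\Lambda\cap N_0=0$.

In (2) we must exclude $\tau+\ell=0$. That would force $p=2$ and $\ns(f)=1$. But $\ns(f)=1$ means $f^{p-2}\in\m^{[p]}$ \cite[Theorem~3.3]{TY}, which is false for $p=2$.

In (3), the surface $X=(f=0)\subset\PP(1,1,4,6)$ is the Weierstrass model with the zero section $\Sigma$ contracted to an $A_1$ point $P$, and $L$ is the image of a fiber $E$. The divisor $L$ is Cartier away from $P$. We have $m_P=2$, so $\ell(P,L)=0$. In every characteristic, $\Lambda$ is spanned by $2E+\Sigma$. This class is not in $N_0$, as $(2E+\Sigma)\cdot E=1$.
\end{proof}

\begin{corollary}\label{cor:ten}
Let $p=2$, and let $X$ be a quartic RDP K3 surface with $\sigma(Y)=10$. Then $\tau(X,\cO(1))=9$. Consequently $\ns(f)\le9$ for every smooth supersingular quartic in characteristic two.
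\end{corollary}

\begin{proof}
Let $H\in N$ be the hyperplane class. Since $H^2=4$ and $N$ is even, $H\notin2N$. Suppose that $H\cdot D$ is odd for some $D\in N$. Then $H$ and $D$ span an even $\Z_2$-lattice of determinant $\equiv-1\pmod8$, that is, a hyperbolic plane $\mathbb U$. Its complement is $2$-elementary of rank $20$, with discriminant group of order $2^{20}$. So
\[
N\otimes\Z_2=\mathbb U\oplus N'(2)
\]
with $N'$ unimodular. The lattice $N'$ is even, because $x^2\in\Z$ on $N^\vee$. Its determinant is a square, because $\det N=-2^{20}$. Hence $N'\simeq\mathbb U^{10}$, and $N$ has the discriminant form of $\mathbb U(2)^{10}$. By Milgram's formula the signature of $N$ is then divisible by $8$, whereas it is $-20$. Thus $H\in N_0$.
\end{proof}

\section{Formulas in terms of defining equations}\label{sec:formula}

\subsection{Formula for the non-splitting index}

For $g\in S$, let $\wt g$ be its lift to $W(k)[x_i]$ with Teichm\"uller coefficients. Let $\phi$ be the Frobenius lift with $\phi(x_i)=x_i^p$. As in \cite{KTY}, let $\Delta(g)\in S$ be the reduction of $(\wt g^{\,p}-\phi(\wt g))/p$. Modulo $p$-th powers we have $\Delta(ag)\equiv a^p\Delta(g)+g^p\Delta(a)$, and $\Delta$ is additive on $I$ modulo $I^2+S^p$. So it defines an $R$-linear map
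\[
\Delta\colon I/I^2\to\wt B_1=F_*\bigl(S/(I^2+S^p)\bigr).
\]

Put $U:=H^3_\m(S/I^2)_0$. This is a finite-dimensional vector space, and $H^2(X,\cN)$ is the kernel of $U\to H^2(X,\cO_X)$. Let $\rho_1\in U$ be the image of a generator of $H^2(X,\cO_X)$ under the Frobenius map $S/I\to S/I^2$. Then $H^2(X,\wt\cB_1)=U/k\rho_1$, and we obtain a $p$-linear map
\[
\Delta\colon H^2(X,\cN)\to U/k\rho_1.
\]

\begin{theorem}\label{thm:rows}
One can choose $\rho_2,\rho_3,\ldots\in U$ successively so that $\rho_{n+1}$ lifts $\Delta(\rho_n)$. For any such choice, $\rho_1,\dots,\rho_n$ span the image of $H_n$ in $H^1(X,\cE)\subset H^2(X,\cN)$. In particular,
\[
\ns(R)=1+\dim\langle\rho_1,\rho_2,\dots\rangle.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:diagram}, the complex $\wt\cB_1\to\cA\to\cE/\cB_1$ is short exact outside a finite set. As in \eqref{eq:H1E}, we get
\[
H^1(X,\cE/\cB_1)=\Ker\bigl(U/k\rho_1\to H^2(X,\cA)\bigr).
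\]
The natural map $\iota\colon H^1(X,\cE)\to H^1(X,\cE/\cB_1)$ is reduction modulo $\rho_1$. The divided Frobenius $a\,dx_i\mapsto a^px_i^{p-1}dx_i$ on $\cA$ lifts $\gamma$, and sends $dg$ to $g^{p-1}dg-d\Delta(g)$. For $g\in I$ the first term vanishes in $\cA$. Hence
\begin{equation}\label{eq:gammaDelta}
\gamma=-\Delta\colon H^1(X,\cE)\to U/k\rho_1.
\end{equation}

Let $\bar H_n$ be the image of $H_n$ in $H^1(X,\cE)$. The top row of \eqref{eq:diagram} gives $\bar H_1=H^2(X,\cN)\cap k\rho_1$. This is $k\rho_1$, because $F$ vanishes on $H^2(X,\cO_X)$. Since $C\colon H_{n+1}\to H_n$ is surjective, we have $\iota\bar H_{n+1}=\gamma\bar H_n$. The description of $\bar H_n$ follows by induction from \eqref{eq:gammaDelta}. The formula for $\ns(R)$ follows from Lemma~\ref{lem:nu} and Theorem~\ref{thm:coh}.
\end{proof}

Now let $S=k[x_0,\dots,x_3]$ and $I=(f)$, where $d=\deg f=\sum\deg x_i$. Let $u\colon F_*S\to S$ be the projection to the coefficient of $F_*(x_0x_1x_2x_3)^{p-1}$ in the monomial basis. Following \cite{TY}, define $p^{-1}$-linear maps $\lambda\colon S_d\to k$ and $T\colon S_d\to S_d$ by
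\[
\lambda(g)=u(F_*(f^{p-2}g)),\qquad Tg=u(F_*(\Delta(f)f^{p-2}g)).
\]
Put $J=(f,\partial_0f,\dots,\partial_3f)$. Then $U=H^4_\m(S)_{-2d}=S_d^\vee$. The subspace $H^2(X,\cN)$ is the annihilator of $f$, and by \eqref{eq:H1E} the subspace $H^1(X,\cE)$ is the annihilator of $J_d$.

A map $S/(f)\to S/(f^2)$ of the form $a\mapsto ba^p$ induces $bf^{p-2}F$ on $H^4_\m(S)$, and $F$ is dual to $u$. Hence we may take $\rho_1(g)=\lambda(g)^p$, and $\Delta$ is lifted by the operator $T^*$ on $U$ given by $(T^*\theta)(g)=\theta(Tg)^p$. So we may take
\begin{equation}\label{eq:rho}
\rho_n(g)=\lambda(T^{n-1}g)^{p^n}.
\end{equation}
In this case Theorem~\ref{thm:rows} recovers the formula for $\ns(f)$ in \cite[Theorem~3.11]{TY}.

\subsection{Formula for the Artin invariant of a smooth quartic}

\begin{theorem}\label{thm:columns}
Let $X=(f=0)\subset\PP^3$ be a smooth supersingular quartic. Then the images of $Tf,T^2f,\dots$ span a subspace of $S_4/J_4$ of dimension $\sigma(X)-1$.
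\end{theorem}

\begin{proof}
Let $Z\subset H^1(X,\cE)=(S_4/J_4)^\vee$ be the annihilator of this subspace. For $\theta\in H^1(X,\cE)$, the element $T^*\theta$ vanishes in $H^2(X,\cA)$ by \eqref{eq:gammaDelta}. So it lies in $H^1(X,\cE)$ if and only if it annihilates $f$. Therefore $Z$ is the largest $T^*$-stable subspace of $H^1(X,\cE)$. It contains $\rho_1$ by Theorem~\ref{thm:rows}. Hence it is also the largest subspace with $\gamma Z\subset\iota Z$.

The sequence $0\to\Omega_X\to\cE\to\cO_X\to0$ shows that $H^1(X,\cE)$ and $H^1(X,\cE/\cB_1)$ are the quotients of $H^1(X,\Omega_X)$ and $H^1(X,\Omega_X/\cB_1)$ by the hyperplane class. We have $\gamma c(D)=\iota c(D)$ for all $D\in N$. So the inverse image $\wt Z$ of $Z$ is the largest subspace of $H^1(X,\Omega_X)$ with $\gamma\wt Z\subset\iota\wt Z$, and it contains $c(N_k)$.

The trace factors through $H^2(X,\Omega^2_X/d\Omega_X)$ and is compatible with the inverse Cartier operator. Hence pairing with a Chern class is defined on $H^1(X,\Omega_X/\cB_1)$, and
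\[
(\gamma\theta,c(\varphi v))=(\theta,c(v))^p\qquad(\theta\in H^1(X,\Omega_X),\ v\in N_k).
\]
It follows that $\{v\in N_k\mid c(v)\perp\wt Z\}$ is stable under $\varphi^{-1}$, and hence under $\varphi$. This subspace contains $\Ker c$, so it contains $N_{0,k}$ by Proposition~\ref{prop:smooth}. Thus $\wt Z\subset c(N_{0,k})^\perp=c(N_k)$. We conclude that $\wt Z=c(N_k)$, which has codimension $\sigma(X)-1$.
\end{proof}

\section{Examples}\label{sec:examples}

We take $p=2$, where the computations can be done by hand. If $f$ is a sum of distinct monomials $\mu_i$, then $\Delta(f)=\sum_{i<j}\mu_i\mu_j$. Write $[\mu]\in S_d^\vee$ for the coefficient of a monomial $\mu$, and put $\Pi=x_0x_1x_2x_3$. Then \eqref{eq:rho} becomes
\[
\rho_1=[\Pi],\qquad\rho_{n+1}=T^*\rho_n,\qquad T^*[\mu]=\sum_{i<j}\bigl[\mu^2\Pi/\mu_i\mu_j\bigr],
\]
where terms with a negative exponent are omitted. By Theorem~\ref{thm:coh} and \cite[Proposition~2.3 and Corollary~3.7]{TY}, the resolution is supersingular if and only if $\rho_n(f)=0$ for all $n$.

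\begin{example}[The Dolgachev--Kond\=o quartic]
The quartic
\[
f=x^4+y^4+z^4+w^4+x^2y^2+x^2z^2+y^2z^2+xyz(x+y+z)
\]
has seven singular points of type $A_3$ \cite{DK}, and $\ns(f)=2$ by \cite[Remark~4.16]{TY}. Since $\ell_2(A_3)=2$, Corollary~\ref{cor:cases}(2) gives $\tau=0$. This recovers $\sigma(Y)=1$, and shows in addition that every curve on this quartic has even degree.
\end{example}

\begin{example}[A Weierstrass equation]
The quasi-elliptic surface $f=y^2+x^3+s^6t^2x+st^{11}$ has one reducible fiber, of root type $D_{20}$. The functionals $\rho_1,\dots,\rho_5$ are
\[
[stxy],\quad[s^3t^3y],\quad[st^5y],\quad[s^2xy],\quad[s^5ty],
\]
and $\rho_6=\rho_5$. So $\ns(f)=6$ and $\sigma(Y)=6-\lceil\log_220\rceil=1$, in agreement with \cite{DK}.
\end{example}

\begin{example}[A wild point]
Let $f=w^2b^2+wa^4+y^3+yab^3$, where $a,b,y,w$ have weights $1,1,2,2$. The surface has an $A_1$ point at $(0:1:0:0)$. Its other singular point is $(0:0:0:1)$. In the coordinates $x'=a^2/w$, $y'=y/w$, $z'=ab/w$ it is given by
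\[
z'^2(1+y'z')=x'^3+x'y'^3,
\]
so it is a wild point of type $E_7$. Thus $\ell(X,L)=2$. The space $\Lambda$ is spanned by $\pi^*(2L)$, which has square $6$, so $\tau=\sigma$. The functionals $\rho_1,\dots,\rho_7$ are
\begin{gather*}
[abyw],\quad[a^3bw],\quad[a^3by]+[a^2w^2],\quad[a^3b^3]+[a^2y^2],\\
[a^2b^4]+[aby^2],\quad[b^6]+[a^2yw],\quad[abw^2],
\end{gather*}
and $\rho_8=0$. They all vanish on $f$. So $Y$ is supersingular, $\ns(f)=8$, and $\sigma(Y)=6$.
\end{example}

\begin{example}[A smooth quartic]
For $f=x^4+xy^3+yw^3+z^3w$, the forms $Tf,\dots,T^8f$ are
\[
x^2yz,\quad xy^2w,\quad yzw^2,\quad y^2w^2,\quad y^2zw,\quad x^2y^2,\quad xy^2z,\quad x^2yw,
\]
and $T^9f=0$. They are linearly independent modulo
\[
J=(x^4,\ y^3,\ xy^2+w^3,\ z^2w,\ yw^2+z^3).
\]
Theorem~\ref{thm:columns} gives $\sigma(X)=9$. This is the value found in \cite[Example~6.1]{TY} with the help of a line on $X$. Here $\ns(f)=9$, so the bound in Corollary~\ref{cor:ten} is attained.
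\end{example}

\end{document}
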